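\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A note on the leading constant for distinct subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for large $n$, every set of $n$ positive integers with distinct subset sums has an element of size at least $(\sqrt{2/\pi}+10^{-80})\cdot n^{-1/2}\cdot 2^n$. The best previous gain over $\sqrt{2/\pi}$ was $2^{-2^{3074}}$.
\end{abstract}
\maketitle

Suppose that no two subsets of the positive integers $a_1<\ldots<a_n$ have the same sum. Erd\H{o}s conjectured that $a_n=\Omega(2^n)$. This was disproved in 2026 by GPT-6 Astra (see \cite{Bloom}), and Alexeev \cite{Alexeev} has constructed such sets with $a_n=O(n^{-1/3}\cdot 2^n)$. The best known lower bounds still have the form
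\[a_n\ge (c-o(1))\cdot n^{-1/2}\cdot 2^n\]
found by Erd\H{o}s and Moser \cite{Erdos}, who obtained $c=1/4$. After work of Guy \cite{Guy}, Elkies \cite{Elkies}, Bae \cite{Bae} and Aliev \cite{Aliev}, Dubroff, Fox and Xu \cite{DFX} published two proofs with $c=\sqrt{2/\pi}$, a value first reached in unpublished work of Elkies and Gleason. See \cite{CDF,HR,Stein} for other proofs and lower order improvements. This constant is the limit of the normal approximation. Chakraborty \cite{Chak} recently showed that it is not optimal, and that one can take $c=\sqrt{2/\pi}+2^{-2^{3074}}$.

Here we give a much shorter argument with a larger gain.

\begin{theorem}\label{main}
For all sufficiently large $n$, if the integers $0<a_1<\ldots<a_n$ have distinct subset sums, then
\[a_n\ge\left(\sqrt{\frac{2}{\pi}}+10^{-80}\right)\cdot n^{-1/2}\cdot 2^n.\]
\end{theorem}

The gain, which we have not optimized, is still very small. We were not able to replace it by a quantity tending to infinity, and the order of magnitude of the least possible $a_n$ remains open.

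We follow the strategy of \cite{Chak}. If the theorem fails, then the subset sums almost fill the integers near their mean, and we estimate in two ways a sum over the zeros of their Fourier transform. From \cite{Chak} we take the cosine product below, the relation between sums over its zeros and alternating sums along progressions, and the inner product argument showing that the transform is locally concentrated around at most two points \cite[Lemma 5.1]{Chak}. Lemmas~\ref{lower} and~\ref{two} are versions of these ideas. The improvement has two sources. Lemma~\ref{sign} controls the sign changes of the transform by its values off the real line. An exact computation for two distant points then allows us to work at one scale, where \cite{Chak} averages over many.

We first fix notation. Set $p(x)=e^{-x^2/2}$ and
\[\kappa=10^{-5},\quad \Omega=10^4,\quad L=2\cdot 10^5,\quad D=10^{12},\quad \Lambda=10^{20},\quad \eta=10^{35},\quad B=10^{80}.\]
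Suppose that Theorem~\ref{main} fails for infinitely many $n$. All limits are taken along a sequence of counterexamples, and $n$ is always assumed to be large.

Put $a_{n+k}=2^{-k}$ for $k\ge1$. Let $\sigma^2=\sum_{j\ge1}a_j^2\le na_n^2+1/3$ and $\alpha_j=a_j/\sigma$, and let $X=\sum_{j\ge1}\epsilon_j\alpha_j$ with independent uniform signs $\epsilon_j$. The $2^n$ values of $\sum_{j\le n}\epsilon_ja_j$ are at least $2$ apart, and $\sum_{j>n}\epsilon_ja_j$ is uniform on $[-1,1]$. Hence $X$ is uniform on a set $S$ of measure $2^{n+1}/\sigma$, and almost surely determines all the signs. In particular, given $\epsilon_j=-1$ it is uniform on a set $S_j$ of measure $|S|/2$, and
\begin{equation}\label{domino}
1_S(x)=1_{S_j}(x)+1_{S_j}(x-2\alpha_j)\quad\text{for almost every }x.
\end{equation}
Since $X$ has variance $1$, we have $|S|\le\sqrt{12}$, and so $\alpha:=\max_j\alpha_j\le\sqrt{3/n}$. Pass to a subsequence along which $|S|/\sqrt{2\pi}$ tends to a limit $\rho$. For each bounded Lipschitz function $\phi$, the central limit theorem gives
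\begin{equation}\label{clt}
\int_S\phi\to\rho\int_\R p\phi\qquad\text{and}\qquad\int_{S_j}\phi\to\frac\rho2\int_\R p\phi\quad\text{uniformly in }j.
\end{equation}
The first limit forces $\rho\le1$, while the failure of the theorem gives $\rho\ge1-2/B$.

Let
\[g(z)=\frac1{2\pi}\int_Se^{-izx}\,dx=\frac{|S|}{2\pi}\prod_{j\ge1}\cos(\alpha_jz)=g(0)\prod_b\Big(1-\frac zb\Big).\]
Here and below $b$ runs over the zeros of $g$ with multiplicity, and the terms for $b$ and $-b$ are taken together. The zeros are real, and $\sum_bb^{-2}=\sum_j\alpha_j^2=1$. By Plancherel's theorem and $\cosh y\le e^{y^2/2}$, for every complex $z$,
\begin{equation}\label{tilt}
\int_\R|g(t+z)|^2\,dt=\frac{|S|}{2\pi}\,\E\, e^{2X\im z}\le\frac25\,e^{2(\im z)^2}.
\end{equation}

Let $g_0(t)=g(t)1_{|t|>1/\alpha}$. A \emph{window} is an interval $J=[v,v+B]$. We write $\nu_J$ for the signed measure $g_0(t)1_J(t)\,dt$, and $\langle Q_J\rangle=B^{-1}\int_\R Q_{[v,v+B]}\,dv$ for a quantity $Q_J$ depending on $J$. Let $\xi$ be an exponential random variable with mean $1/\eta$, so that $\E\xi^k=k!/\eta^k$, and let $F(\omega)=\int_0^\xi e^{i\omega y}\,dy$. We will compare the seminorms $T$ and $Y$ given by
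\[T(\nu)^2=\frac{\eta^2}2\,\E\sum_b\Big|\int F(t-b)\,d\nu(t)\Big|^2,\qquad Y(\nu)^2=2\eta^2\,\E\Big|\int e^{it\xi/2}\,d\nu(t)\Big|^2.\]
The first lemma shows that, on average, $T^2$ is at least about twice $Y^2$.

\begin{lemma}\label{lower}
We have $\langle\nu_J(J)^2\rangle\le5/B$, $\langle Y(\nu_J)^2\rangle\le0.708^2$ and $\langle T(\nu_J)^2\rangle\ge0.999^2$.
\end{lemma}

\begin{proof}
For $|t|\le1/\alpha$ we have $|g(t)|\le p(t)$, and $g(t)\to\rho p(t)/\sqrt{2\pi}$ for each $t$. Therefore $h(x)=\int_{|t|\le1/\alpha}g(t)e^{itx}\,dt$ tends to $\rho p(x)$ uniformly. The function $f=1_S-h$ satisfies $f(x)=\int g_0(t)e^{itx}\,dt$ in the $L^2$ sense.

Let $u$ be a random variable, independent of $\xi$, with density $|e^{iBu}-1|^2/(2\pi Bu^2)$. This density is bounded and Lipschitz. By Plancherel's theorem, for bounded measurable $\phi$,
\begin{equation}\label{fejer}
\Big\langle\Big|\int\phi\,d\nu_J\Big|^2\Big\rangle=\E_u\Big|\int g_0(t)\phi(t)e^{itu}\,dt\Big|^2.
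\end{equation}
The characteristic function of $u$ is $(1-|t|/B)_+$, and $p$ is that of a standard normal variable. It follows that replacing $u$ by $0$ changes $\E_u\,p(u+x)$ and $\E_u\,p(u+x)p(u+x')$ by at most $2/B$, for any $x$ and $x'$. Thus \eqref{clt} gives
\[\lim_{n\to\infty}\E_uf(u+x)^2=\E_u\,\rho p(u+x)\big(1-\rho p(u+x)\big)\le\frac4B+\frac{x^2}2.\]
Apply \eqref{fejer} with $\phi(t)=e^{itx}$. Taking $x=0$ gives the first claim. Taking $x=\xi/2$ and using bounded convergence gives $\limsup\langle Y(\nu_J)^2\rangle\le8\eta^2/B+1/2$, and hence the second.

For the third claim, fix $\xi>0$ and $j$. With $\phi(t)=F(t-b)$, the integral on the right of \eqref{fejer} is $\int_0^\xi f(u+y)e^{-iby}\,dy$. As $b$ runs over the zeros of $\cos(\alpha_jz)$, the functions $e^{iby}$ form an orthogonal basis of $L^2[0,2\alpha_j]$, and they change sign under translation by $2\alpha_j$. So the sum of \eqref{fejer} over these zeros is
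\begin{equation}\label{alt}
2\alpha_j\int_0^{2\alpha_j}\E_u\Big(\sum_{l=0}^{k-1}(-1)^lf(x_l)\Big)^2dy,
\end{equation}
where $x_l=u+y+2l\alpha_j$ and $k$ is the number of $l\ge0$ with $y+2l\alpha_j<\xi$. By \eqref{domino}, almost surely
\[N:=\sum_{l=0}^{k-1}(-1)^l1_S(x_l)=1_{S_j}(x_{-1})-(-1)^k1_{S_j}(x_{k-1}).\]
Put $\theta=\frac\rho2\big(p(u)-(-1)^kp(u+\xi)\big)$. By dominated convergence, uniformly in $j$, $y$ and $u$,
\[\sum_{l=0}^{k-1}(-1)^lh(x_l)=\int_{|t|\le1/\alpha}g(t)\,\frac{e^{itx_0}-(-1)^ke^{itx_k}}{1+e^{2i\alpha_jt}}\,dt=\theta+o(1).\]
Since $N$ is an integer, $N^2\ge N$. Using \eqref{clt}, we get, uniformly in $j$ and $y$,
\[\E_u(N-\theta)^2\ge\E_u\big(N(1-2\theta)+\theta^2\big)=\E_u\,\theta(1-\theta)+o(1).\]
For $u=0$ and $\rho=1$ we would have $4\theta(1-\theta)=1-e^{-\xi^2}$, whatever the parity of $k$. Therefore $4\E_u\,\theta(1-\theta)\ge1-e^{-\xi^2}-24/B$, and \eqref{alt} is at least $\alpha_j^2(1-e^{-\xi^2}-24/B-o(1))$. Summing over $j$ and applying Fatou's lemma in $\xi$ gives
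\[\liminf\,\langle T(\nu_J)^2\rangle\ge\frac{\eta^2}2\,\E\Big(\xi^2-\frac{\xi^4}2-\frac{24}B\Big)=1-\frac6{\eta^2}-\frac{12\eta^2}B>0.999^2.\qedhere\]
\end{proof}

The upper bound for $T$ uses that all zeros of $g$ are real. For a pair $t_1<t_2$, write $t_1=t-r$ and $t_2=t+r$, and define $s=s(t_1,t_2)$ by
\[1+s=\sum_{b\notin[t_1,t_2]}\frac1{(t-b)^2+r^2+\Omega^2}.\]
Let $M$ be the measure $(t_2-t_1)^2|g(t_1)g(t_2)|\,dt_1\,dt_2$ on the pairs $t_1<t_2$ with $g(t_1)g(t_2)<0$.

\begin{lemma}\label{sign}
For $0<\mu\le\Omega^2$ and $s_0>0$,
\[\int_{s\ge s_0}e^{\mu(s-1)}\,dM\le\frac{0.38}{\mu s_0^{5/2}}.\]
\end{lemma}

\begin{proof}
With $\lambda^2=r^2+\mu$, we have
\[\frac{|g(t-r)g(t+r)|}{|g(t+i\lambda)|^2}=\prod_b\frac{|(t-b)^2-r^2|}{(t-b)^2+\lambda^2}.\]
A zero in $[t_1,t_2]$ gives a factor at most $\min(1,r^2/\mu)$, and there is such a zero if $g(t_1)g(t_2)<0$. Any other zero gives the factor $1-(2r^2+\mu)/((t-b)^2+\lambda^2)$. So for these pairs the product is at most $(r^2/\mu)e^{-(1+s)(2r^2+\mu)}$. As $dt_1\,dt_2=2\,dt\,dr$, the integral in the lemma is at most
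\[\int_0^\infty\frac{8r^4}\mu e^{-2s_0r^2-2\lambda^2}\int_\R|g(t+i\lambda)|^2\,dt\,dr\le\frac{16}{5\mu}\int_0^\infty r^4e^{-2s_0r^2}\,dr=\frac{6\sqrt\pi}{5\mu(2s_0)^{5/2}},\]
where we used \eqref{tilt}.
\end{proof}

Next we locate the mass of $g$ within a window. Put
\[V_b(t)=\frac1{t-b+i\Omega},\qquad\gamma(t)=\sum_b|V_b(t)|^2,\qquad m(t)=\sum_bV_b(t).\]
Call $t\in\R$ \emph{good} if $\gamma(t)\le2+\kappa$ and $|\re m(t)|\le(2+\kappa)\Omega$, and \emph{bad} otherwise. Given a window $J$, call a zero \emph{remote} if its distance from $J$ is at least $B^2$. Let $W(t)$ be the vector of the $V_b(t)$ with $b$ not remote.

\begin{lemma}\label{two}
The integral of $(2+\gamma)g^2$ over the bad points is at most $5e^{-1000}$. If $t$ is a good point of a window, then
\begin{equation}\label{remote}
\sum_{b\ \mathrm{remote}}|V_b(t)|^2\ge1-\kappa\qquad\text{and}\qquad\|W(t)\|^2\le1+2\kappa.
\end{equation}
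If $t'$ is another good point of the same window, then
\begin{equation}\label{inner}
\re\big(W(t)\cdot\overline{W(t')}\big)\le-1+\kappa+\frac{6\Omega}{|t-t'|}.
\end{equation}
No window contains three good points at mutual distances at least $L$.
\end{lemma}

\begin{proof}
The inequality $\log x\ge1-1/x$ gives
\[\log(1+y^2)\ge\frac{y^2}{1+y^2}\qquad\text{and}\qquad\log\Big(1\pm y+\frac54y^2\Big)\ge\frac{\pm y}{1+y^2},\]
the second because $1\mp y+5y^2\ge0$. Taking $y=\Omega/(t-b)$ and summing over $b$, we find
\[g(t)^2e^{\Omega^2\gamma(t)}\le|g(t+i\Omega)|^2,\qquad g(t)^2e^{\pm\Omega\re m(t)}\le|g(t\pm\Omega/2+i\Omega)|^2.\]
So at a bad point, $(2+\gamma)g^2$ is at most $(4+\kappa)e^{-(2+\kappa)\Omega^2}$ times one of the three right hand sides. The first claim follows from \eqref{tilt}, as $\kappa\Omega^2=1000$.

If the window contains a good point $t$, then the bound on $\gamma(t)$ shows that at most $3B^4$ zeros are not remote. The sum of $(t-b)^{-2}$ over the zeros of $\cos(\alpha_jz)$ is $\alpha_j^2/\cos^2(\alpha_jt)\ge\alpha_j^2$. Hence the sum of $(t-b)^{-2}$ over the remote zeros is at least $1-3B^4\alpha^2=1-o(1)$. For remote $b$ and any $t'$ in the window, $|(t-b)V_b(t')-1|\le2/B$. It follows that
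\[\re\sum_{b\ \mathrm{remote}}V_b(t)\overline{V_b(t')}\ge1-\kappa,\]
and the case $t'=t$ gives \eqref{remote}. Since $|\im m|=\Omega\gamma$, we have $|m|\le3\Omega$ at good points. Thus \eqref{inner} follows from the identity
\[\sum_bV_b(t)\overline{V_b(t')}=\frac{\overline{m(t')}-m(t)}{t-t'+2i\Omega}.\]
For three good points at mutual distances at least $L$, the sum of their vectors $W$ would have squared norm at most $3(1+2\kappa)+6(-0.7+\kappa)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a window $J$ with set of good points $G$, put
\begin{align*}
e_J&=3\eta|\nu_J(J)|+4\eta\Big(B\int_{J\setminus G}(2+\gamma)g^2\Big)^{1/2}+10^{-4}\Big(\int_Jg^2\Big)^{1/2},\\
E_J&=\int_{J\times J}\Big(\frac98\Big(s-\frac34\Big)_++110\cdot1_{s\ge1-20\kappa}\Big)\,dM.
\end{align*}
Lemmas~\ref{lower} and~\ref{two} and \eqref{tilt} give $\langle e_J^2\rangle^{1/2}\le0.001$. We have $(s-\frac34)_+\le\frac e8e^{8(s-1)}$, so Lemma~\ref{sign} with $\mu=8$ and with $\mu=5000$ gives
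\[\langle E_J\rangle\le\frac{9e}{64}\cdot\frac{0.38}{8\,(3/4)^{5/2}}+110e\cdot\frac{0.38}{5000\,(0.9998)^{5/2}}<0.061.\]
We will show that every window satisfies
\begin{equation}\label{goal}
T(\nu_J)\le e_J+\big(1.85\,(Y(\nu_J)+e_J)^2+E_J\big)^{1/2}.
\end{equation}
By Lemma~\ref{lower} and Minkowski's inequality, this leads to the contradiction
\[0.999\le0.001+(1.85\cdot0.709^2+0.061)^{1/2}<0.997.\]

We begin by evaluating the seminorms on the functionals $\delta_t,\delta_t',\delta_t''$, which send $\phi$ to $\phi(t),\phi'(t),\phi''(t)$. With $d=\omega-\omega'$,
\[\E F(\omega)\overline{F(\omega')}=\int_0^\infty\!\!\int_0^\infty e^{i\omega y-i\omega'y'-\eta\max(y,y')}\,dy\,dy'=\frac1{\eta-id}\Big(\frac1{\eta-i\omega}+\frac1{\eta+i\omega'}\Big).\]
In particular $\E|F(\omega)|^2=2/(\eta^2+\omega^2)$, so $T(\delta_t)$ and $Y(\delta_t)$ are at most $\eta\sqrt{2+\gamma(t)}$. Taking $\omega=t-b$ and $\omega'=t'-b$, we also obtain
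\begin{equation}\label{pair}
T(\delta_t-\delta_{t'})^2=\frac{\eta^2d^2}{\eta^2+d^2}\sum_bQ_b,\qquad Y(\delta_t-\delta_{t'})^2=\frac{\eta^2d^2}{\eta^2+d^2/4},
\end{equation}
where
\begin{equation}\label{Q}
Q_b=\frac{3\eta^2+\omega^2-\omega\omega'+\omega'^2}{(\eta^2+\omega^2)(\eta^2+\omega'^2)}\le\frac32\Big(\frac1{\eta^2+\omega^2}+\frac1{\eta^2+\omega'^2}\Big).
\end{equation}
Letting $t'\to t$ gives $T(\delta'_t)^2=\sum_b(3\eta^2+\omega^2)/(\eta^2+\omega^2)^2$ and $Y(\delta'_t)=1$. Next, $|F''(\omega)|\le\min(\xi^3/3,\,2\xi^2/|\omega|)$ implies $(\eta^2+\omega^2)\E|F''(\omega)|^2\le176/\eta^4$. If $t$ is within $D$ of a good point $c$, then $\sum_b1/(\eta^2+\omega^2)\le2\gamma(c)\le4.1$, and so
\begin{equation}\label{deriv}
T(\delta'_t)\le4,\qquad T(\delta''_t)\le20/\eta,\qquad Y(\delta''_t)=\sqrt3/\eta.
\end{equation}

At a good point $c\in J$ we need a sharper bound. Let $\Gamma(c)=\sum_{|c-b|\ge\Lambda}(c-b)^{-2}$, which is at most $2+2\kappa$. There are at most $3\Lambda^2$ zeros within $\Lambda$ of $c$, and each contributes at most $3/\eta^2$ to $T(\delta'_c)^2$. Any other zero contributes at most $\frac98(c-b)^{-2}$, because $x(x+3)\le\frac98(x+1)^2$. A remote zero contributes at most $(1+3\eta^2/B^4)(c-b)^{-2}$. By \eqref{remote},
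\begin{equation}\label{dipole}
T(\delta'_c)^2\le\frac98\,\Gamma(c)-\frac18+\kappa\le1.5^2.
\end{equation}

We now replace $\nu_J$ by a simpler functional $\tilde\nu$. If $G$ is empty, then $T(\nu_J)\le e_J$ by the Cauchy--Schwarz inequality, and \eqref{goal} holds. If $G$ is nonempty with diameter at most $D$, call $J$ \emph{narrow}, set $G_1=G$ and pick $c_1\in G$. Otherwise call $J$ \emph{wide} and pick $c_1,c_2\in G$ with $c_2-c_1>D$. By Lemma~\ref{two}, $G$ is then the disjoint union of the sets $G_i=G\cap[c_i-L,c_i+L]$ for $i=1,2$. In both cases $G$ has measure at most $D$.

Let $\pi_i$ be the probability measure proportional to whichever of the positive and negative parts of $g_01_{G_i}$ has the larger integral, or $\delta_{c_i}$ if both integrals vanish. Write the restriction of $\nu_J$ to $G_i$ as $w_i\pi_i+\nu_i$, where $w_i=\nu_J(G_i)$. Then $\nu_i$ has total mass zero and total variation at most $\int_{G_i}|g|$. Put $\beta_i=\int t\,d\nu_i(t)$. If the two parts are $q$ and $q'$, with $\int q\ge\int q'>0$, then $\beta_i=\pm(\int q)^{-1}\iint(t-t')q(t)q'(t')\,dt\,dt'$. If either part vanishes, then $\beta_i=0$. By the Cauchy--Schwarz inequality,
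\begin{equation}\label{beta}
\beta_i^2\le M(G_i\times G_i).
\end{equation}
Define
\[\tilde\nu=\begin{cases}\beta_1\delta'_{c_1}&\text{if $J$ is narrow},\\ w_2(\pi_2-\pi_1)+\beta_1\delta'_{c_1}+\beta_2\delta'_{c_2}&\text{if $J$ is wide}.\end{cases}\]
Then $\nu_J-\tilde\nu$ is the sum of the restriction of $\nu_J$ to $J\setminus G$, the measure $(\nu_J(J)-\nu_J(J\setminus G))\pi_1$, and the remainders $\nu_i-\beta_i\delta'_{c_i}$. In either seminorm, the first two together are at most the first two terms of $e_J$, by our bound for $\delta_t$ and the Cauchy--Schwarz inequality. By Taylor's formula and \eqref{deriv}, the remainders together are at most
\[\frac{D^2}2\cdot\frac{20}\eta\int_G|g|\le\frac{10D^{5/2}}\eta\Big(\int_Jg^2\Big)^{1/2},\]
which is the third term of $e_J$. So for \eqref{goal} it is enough to prove
\begin{equation}\label{model}
T(\tilde\nu)^2\le1.85\,Y(\tilde\nu)^2+E_J.
\end{equation}

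Suppose first that $J$ is narrow. If $t\pm r\in G$ and $|c_1-b|\ge\Lambda$, then $b\notin[t-r,t+r]$ and
\[(t-b)^2+r^2+\Omega^2\le(|c_1-b|+D)^2+\Omega^2\le(1+\kappa)(c_1-b)^2.\]
Hence every pair in $G$ has $1+s\ge\Gamma(c_1)-3\kappa$, and \eqref{dipole} shows that every such pair satisfies
\[T(\delta'_{c_1})^2\le1+\frac98s+5\kappa\le1.85+\frac98\Big(s-\frac34\Big)_+.\]
As $Y(\tilde\nu)^2=\beta_1^2$, this and \eqref{beta} give \eqref{model}.

Now suppose that $J$ is wide, and put $d=c_2-c_1$ and $W_i=W(c_i)$. By \eqref{inner} we have $\re(W_1\cdot\overline{W_2})\le-1+2\kappa$. With \eqref{remote} this gives
\begin{equation}\label{opp}
\|W_1+W_2\|^2\le8\kappa\qquad\text{and}\qquad\|W_i\|^2\ge1-6\kappa.
\end{equation}
If $|c_1-b|<d/10$, then $|V_b(c_2)|\le|V_b(c_1)|/8$, so these zeros contribute at most $(8/7)^2\cdot8\kappa\le11\kappa$ to $\|W_1\|^2$. By \eqref{remote} and \eqref{opp}, the zeros with $|c_1-b|\ge d/10$ contribute at least $2-18\kappa$ to $\gamma(c_1)$. Every pair in $G_1$ therefore has
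\[1+s\ge(1+10L/D)^{-2}(2-18\kappa)\ge2-20\kappa,\]
and the same holds in $G_2$. By \eqref{beta},
\begin{equation}\label{small}
110(\beta_1^2+\beta_2^2)\le E_J.
\end{equation}

It remains to treat $\pi_2-\pi_1$. Apply \eqref{pair} to $c_2$ and $c_1$, and put $y=d^2/(\eta^2+d^2)$. We split the zeros into three classes. If $b\in[c_1,c_2]$, then $1/(\eta^2+(c_i-b)^2)\le(y+\kappa)|V_b(c_i)|^2$. By \eqref{Q} and \eqref{remote}, these zeros contribute at most $3(y+\kappa)(1+2\kappa)\le3y+10\kappa$ to $\sum_bQ_b$. If $b$ is outside $[c_1,c_2]$ and is not remote, then $\re\big(V_b(c_1)\overline{V_b(c_2)}\big)\ge0$, so $Q_b\le\frac32|V_b(c_1)+V_b(c_2)|^2$. By \eqref{opp}, these zeros contribute at most $12\kappa$. If $b$ is remote, then $Q_b\le(1+\kappa)|V_b(c_1)|^2$. These zeros contribute at most $(1+\kappa)(\gamma(c_1)-\|W_1\|^2)\le1+9\kappa$. Altogether,
\[\frac{T(\delta_{c_2}-\delta_{c_1})^2}{Y(\delta_{c_2}-\delta_{c_1})^2}\le\Big(1-\frac34y\Big)(1+3y+31\kappa)\le\frac{25}{16}+31\kappa\le1.251^2.\]
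Moreover $T(\pi_i-\delta_{c_i})\le4L$ by \eqref{deriv}, and $Y(\pi_i-\delta_{c_i})\le L$, whereas $Y(\delta_{c_2}-\delta_{c_1})\ge D/2$. Hence $T(\pi_2-\pi_1)\le1.26\,Y(\pi_2-\pi_1)$. By \eqref{dipole} and the triangle inequality,
\[T(\tilde\nu)\le1.26\,Y(\tilde\nu)+(1.26+1.5)(|\beta_1|+|\beta_2|).\]
Since $1.26^2/1.85+1/7.1<1$, the Cauchy--Schwarz inequality and \eqref{small} give
\[T(\tilde\nu)^2\le1.85\,Y(\tilde\nu)^2+7.1\cdot2.76^2\cdot2(\beta_1^2+\beta_2^2)\le1.85\,Y(\tilde\nu)^2+E_J.\]
This proves \eqref{model}, and with it the theorem.
\end{proof}

\end{document}
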